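\documentclass[aps,prd,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\newcommand{\diag}{\mathrm{diag}}

\begin{document}

\title{Exact Mass of the Lightest Neutrino from Third Generation Dominance\\
and the Complete Set of Seesaw Mass Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In seesaw models with democratic or hierarchical Yukawa couplings the lightest neutrino mass is
$m_1\simeq d_3^2|U_{\tau1}|^2/M_3$ in leading order, where $d_3$ is the largest Dirac mass and $M_3$ is the
largest right-handed neutrino mass. We replace this relation by a closed formula which holds for complex
perturbations of any size and for both mass orderings. The only assumption is $m_2M_3>d_3^2$. We find the
exact interval covered by $m_1$ when the Majorana phases and the couplings of the first two generations are
left free. Both of its ends are attained. Dropping the assumption, we then determine all spectra that the
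three-generation seesaw can produce. Light, Dirac and heavy masses, each in increasing order, are compatible
if and only if $\prod_i m_iM_i=\prod_i d_i^2$, the products $m_1M_3$, $m_2M_2$, $m_3M_1$ lie between $d_1^2$
and $d_3^2$, and $m_1M_1\le d_2^2\le m_3M_3$. These conditions include the level crossings, and they replace
the estimate $M_2<10^{-4}M_3$ by a proven bound.
\end{abstract}

\maketitle

\section{Introduction}

Charged fermion masses are strongly hierarchical and quark mixing is small. Neutrinos are far lighter, and two
of their mixing angles are large. The seesaw mechanism~\cite{seesaw} can account for this difference even if
neutrinos have quark-like Yukawa couplings, as grand unified theories [GUTs] suggest. In the generic case the
price is a very strong hierarchy of right-handed neutrino masses~\cite{Smirnov,AFS}.

In the democratic approach~\cite{democracy} all entries of a Yukawa matrix are equal up to perturbations. The
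same form for the right-handed Majorana matrix was proposed in Ref.~\cite{ABJS}.
Derm\'\i\v sek~\cite{Dermisek} showed that this scheme amounts to dominance of the third generation, and that
in leading order
\begin{equation}
m_1\simeq\frac{d_3^2}{M_3}\,|U_{\tau1}|^2 ,
\label{eq:old}
\end{equation}
with $d_3=m_{top}$ and $M_3=M_{GUT}$ in simple SO(10) models (see also Ref.~\cite{Dermisek2}). The derivation
needs small perturbations, much smaller in the Majorana matrix than in the Yukawa matrix, and it comes without
an error bound. The same paper estimates that bi-large mixing requires $M_1,M_2<10^{-4}M_3$.

More accurate relations come from expanding in ratios of the Dirac masses $d_i$. The leading term is
$M_3\simeq d_3^2|(M_{\nu_L}^{-1})_{33}|$ in the basis where the Dirac matrix is diagonal. It was obtained by
Akhmedov, Frigerio and Smirnov~\cite{AFS}, whose formulas already contain Eq.~(\ref{eq:old}) for
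$\theta_{13}=0$ and $\theta_{23}=\pi/4$. It underlies the analytic treatment of SO(10)-inspired
leptogenesis~\cite{DBRF,DBH}. Yang~\cite{Yang} computed the next order. These expansions have no remainder
bounds, and the expansion of the spectrum fails near points where two right-handed masses cross.

Some exact results are also known. Casas, Ibarra and Jim\'enez-Alburquerque~\cite{CIJ} solved the
two-generation system and derived inequalities for three generations. Besnard~\cite{Besnard} and Flieger and
Gluza~\cite{FG} bounded the eigenvalues of the full neutral mass matrix. For three generations these are
necessary conditions. We are not aware of a set of conditions shown to be sufficient.

In this paper we make no expansion in the flavor structure. We fix notation in Sec.~\ref{sec:notation} and
illustrate the role of the Majorana phase with two families in Sec.~\ref{sec:2g}. In Sec.~\ref{sec:3g} we
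derive the exact form of Eq.~(\ref{eq:old}), which is Eq.~(\ref{eq:exact}), and the optimal model independent
window for $m_1$, Eqs.~(\ref{eq:mmin}) and (\ref{eq:mmax}). In Sec.~\ref{sec:spectra} we prove that
Eqs.~(\ref{eq:A})--(\ref{eq:C}) are necessary and sufficient for nine given masses to occur in a seesaw model,
and we apply them to $M_2/M_3$. We conclude in Sec.~\ref{sec:conclusions}.

Throughout, ``exact'' refers to the tree-level seesaw formula with three right-handed neutrinos and with all
parameters taken at one scale. Running and threshold corrections are not included.

\section{\label{sec:notation}Notation}

We work in the basis where the charged lepton mass matrix is diagonal. With the Dirac matrix
$m_D=v_\nu Y_\nu$, the light neutrino mass matrix is
\begin{equation}
M_{\nu_L}=-m_DM_{\nu_R}^{-1}m_D^T=-U\,\diag(\eta_i^*m_i)\,U^T .
\end{equation}
Here $U$ contains the mixing angles and the Dirac phase, and the Majorana phases are in $\eta_i$, with
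$|\eta_i|=1$. The singular values of $M_{\nu_L}$, $m_D$ and $M_{\nu_R}$ are $m_i$, $d_i$ and $M_i$. They are
nonzero and are always labeled in increasing order. For inverted ordering the columns of $U$ are permuted
accordingly, so that $m_1$ is still the lightest mass.

Let $A=U^\dag m_D$, and let $a_i^T$ be its $i$-th row. The seesaw formula is equivalent to
\begin{equation}
M_{\nu_R}=A^T\diag(\eta_i/m_i)\,A=\sum_i\frac{\eta_i}{m_i}\,a_ia_i^T .
\label{eq:MR}
\end{equation}
A common phase does not affect the masses, so we set $\eta_1=1$. We also define
\begin{equation}
H=AA^\dag=\sum_kd_k^2\,u_ku_k^\dag ,\qquad w_i=|(u_3)_i|^2 ,
\end{equation}
where the $u_k$ are orthonormal. If the heaviest Dirac state is the doublet partner of the tau, then
$w_i=|U_{\tau i}|^2$. We call this the aligned case.

We use two standard facts~\cite{HJ}. Let $\sigma_1\le\sigma_2\le\sigma_3$ denote singular values, and let
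$\|X\|=\sigma_3(X)$. First,
\begin{equation}
\sigma_1(X)\,\sigma_i(Y)\ \le\ \sigma_i(XY),\ \sigma_i(YX)\ \le\ \sigma_3(X)\,\sigma_i(Y).
\label{eq:product}
\end{equation}
Second, let $S$ be complex symmetric. By the Takagi factorization, $\lambda\ge0$ is a singular value of $S$ if
and only if $Sx=\lambda x^*$ for some $x\ne0$, and $\|S\|=\max_{|x|=1}|x^TSx|$.

\section{\label{sec:2g}Exact relations: two families}

For two families, the trace of $M_{\nu_R}^\dag M_{\nu_R}$ and the determinant of Eq.~(\ref{eq:MR}) give
\begin{equation}
M_1^2+M_2^2=\frac{H_{11}^2}{m_1^2}+\frac{H_{22}^2}{m_2^2}+\frac{2|H_{12}|^2\cos\phi}{m_1m_2},\qquad
M_1M_2=\frac{\det H}{m_1m_2},
\end{equation}
where $\phi$ is the Majorana phase up to a shift. The heavier mass increases with $\cos\phi$. At the extreme
values $\cos\phi=\pm1$ the two equations combine into
\begin{equation}
(M_2\pm M_1)^2=\left(\frac{H_{11}}{m_1}\pm\frac{H_{22}}{m_2}\right)^2 .
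\end{equation}
Suppose $M_2=M>H_{22}/m_2$. Then $M_1<H_{11}/m_1$, which fixes the sign of the square root, and we find
\begin{equation}
Mm_1=H_{11}\pm\frac{|H_{12}|^2}{Mm_2\mp H_{22}} .
\label{eq:2g}
\end{equation}
The first term is the analog of Eq.~(\ref{eq:old}). The full expression is the condition that the Hermitian
matrix $H-M\,\diag(m_1,\pm m_2)$ be singular. Thus a Majorana problem turns into a Hermitian one at the extreme
phases. We will see that this remains true for three families, for any value of the Dirac phase.

\section{\label{sec:3g}Exact relations: three families}

We prescribe the heaviest right-handed mass, $M_3=M$, and assume in this section that
\begin{equation}
\kappa\equiv\frac{d_3^2}{Mm_2}<1 .
\label{eq:dom}
\end{equation}
This is the only form of third generation dominance we need. For $M=2\times10^{16}$~GeV and normal ordering,
$\kappa\simeq0.06$ if $d_3=100$~GeV and $\kappa\simeq0.18$ if $d_3=175$~GeV.

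\subsection{Mass of the lightest neutrino}

Let $A$, $m_2$, $m_3$, $\eta_2$ and $\eta_3$ be given. We write $a\equiv a_1$ and
\begin{equation}
M_{\nu_R}=\frac{aa^T}{m_1}+R,\qquad R=A^T\diag\left(0,\frac{\eta_2}{m_2},\frac{\eta_3}{m_3}\right)A .
\end{equation}
Since $\|R\|\le\kappa M<M$, the matrix $G=(M^2-R^\dag R)^{-1}$ is positive definite. We define
\begin{equation}
\rho=M\,a^TG\,a^*,\qquad \gamma=a^TG\,R^\dag a .
\label{eq:rhogamma}
\end{equation}
The symmetry of $R$ gives $G^*=(M^2-RR^\dag)^{-1}$, and so $G^{1/2}R^\dag=R^\dag(G^*)^{1/2}$. In terms of
$g=(G^*)^{1/2}a\ne0$ we then have $\rho=M|g|^2$ and $\gamma=g^TR^\dag g$. Therefore
\begin{equation}
|\gamma|\le\kappa\rho<\rho .
\label{eq:inside}
\end{equation}

As $m_1$ goes from $0$ to $\infty$, the norm of $M_{\nu_R}$ goes continuously from $\infty$ to $\|R\|<M$. Hence
at least one $m_1>0$ gives $M_3=M$.

Now take any $m_1>0$ for which $M$ is a singular value of $M_{\nu_R}$. There is an $x\ne0$ with
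\begin{equation}
\xi a+Rx=Mx^*,\qquad \xi=a^Tx/m_1 .
\label{eq:takagi}
\end{equation}
Here $\xi\ne0$, because $\|R\|<M$. The conjugate equation is $\xi^*a^*+R^\dag x^*=Mx$. Eliminating $x^*$
between the two we get
\begin{equation}
x=G\left(\xi R^\dag a+M\xi^*a^*\right).
\end{equation}
Multiplication by $a^T$ gives $m_1\xi=\gamma\xi+\rho\xi^*$, and so $|m_1-\gamma|=\rho$. By
Eq.~(\ref{eq:inside}) this circle encloses the origin and meets the positive real axis only once. We conclude
that exactly one $m_1>0$ makes $M$ a singular value, that $M$ is then the largest one, and that
\begin{equation}
\boxed{\;m_1=\mathrm{Re}\,\gamma+\sqrt{\rho^2-(\mathrm{Im}\,\gamma)^2}\;}
\label{eq:exact}
\end{equation}
This holds for every invertible complex Dirac matrix satisfying Eq.~(\ref{eq:dom}). For $\kappa\to0$ it reduces
to $m_1=H_{11}/M$. Neglecting also $d_1$ and $d_2$, and assuming alignment, we recover Eq.~(\ref{eq:old}).

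\subsection{Dependence on the Majorana phases}

The Majorana phases are not measured, so we next find the range of Eq.~(\ref{eq:exact}) at fixed $A$. For
complex vectors $y=(1,y_2,y_3)^T$ let
\begin{equation}
Q_\pm(y)=y^\dag Hy\mp M\sum_{j=2,3}m_j|y_j|^2,\qquad
Mm_+=\max_yQ_+,\qquad Mm_-=\min_yQ_- .
\label{eq:var}
\end{equation}
The function $Q_-$ is a strictly convex quadratic, and $Q_+$ is a strictly concave one by Eq.~(\ref{eq:dom}).
So both extrema exist. From $d_1^2\le H\le d_3^2$ we have
\begin{equation}
d_1^2/M\le m_-\le m_+\le d_3^2/M<m_2 .
\label{eq:order}
\end{equation}
The extremal vectors satisfy
\begin{equation}
Hy=M\,\diag(m_\pm,\pm m_2,\pm m_3)\,y .
\label{eq:stat}
\end{equation}
The last two rows are the stationarity conditions. The first row follows by inserting them into $Q_\pm$.
Solving for $y_2$ and $y_3$ gives the generalization of Eq.~(\ref{eq:2g}),
\begin{equation}
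Mm_\pm=H_{11}\pm h^\dag\left[M\,\diag(m_2,m_3)\mp H_\perp\right]^{-1}h ,
\label{eq:mpm}
\end{equation}
where $h=(H_{21},H_{31})^T$ and $H_\perp$ is the lower $2\times2$ block of $H$.

Suppose that $m_1>m_+$. Then $H-M\,\diag(m_i)$ is negative definite. This follows from Eq.~(\ref{eq:var}) for
vectors with a nonzero first component, and from Eq.~(\ref{eq:dom}) for the others. Equivalently,
$\|\diag(m_i^{-1/2})A\|^2<M$. For every unit vector $x$ we then have
\begin{equation}
|x^TM_{\nu_R}x|\le\sum_i\frac{|(Ax)_i|^2}{m_i}<M ,
\end{equation}
so $M_3<M$ for all phases.

Suppose instead that $m_1<m_-$. Let $y$ minimize $Q_-$, and put $x=A^\dag y$, so that $Ax=Hy$. By
Eq.~(\ref{eq:stat}), $|x|^2=M(m_--\sum_jm_j|y_j|^2)$, where here and below $j$ runs over $2,3$. The triangle
inequality gives
\begin{equation}
|x^TM_{\nu_R}x|\ge M^2\Big(\frac{m_-^2}{m_1}-\sum_jm_j|y_j|^2\Big)>M|x|^2 ,
\end{equation}
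so $M_3>M$ for all phases. Thus $M_3=M$ requires $m_-\le m_1\le m_+$. In particular, by Eq.~(\ref{eq:order}),
the mass in Eq.~(\ref{eq:exact}) is indeed the lightest one.

Both ends are reached. For either sign take the extremal $y$ and set
\begin{equation}
m_1=m_\pm,\qquad \eta_j=\pm\,y_j^*/y_j,\qquad x=A^\dag y ,
\end{equation}
with $\eta_j$ arbitrary if $y_j=0$. Equations~(\ref{eq:MR}) and (\ref{eq:stat}) give
$M_{\nu_R}x=MA^Ty^*=Mx^*$. So $M$ is a singular value, and by uniqueness $m_\pm$ is the value of
Eq.~(\ref{eq:exact}) at these phases. Finally, Eq.~(\ref{eq:exact}) is continuous in the phases. Therefore
\emph{as the Majorana phases vary, $m_1$ covers exactly the interval $[m_-,m_+]$.}

\subsection{How model independent is $m_1$?}

In democratic models the perturbations decide how $u_1$ and $u_2$ are oriented in the plane orthogonal to
$u_3$. We now fix only $d_k$ and $u_3$, and leave this orientation free. Define
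\begin{equation}
H^{(k)}=d_k^2+\Delta_k\,u_3u_3^\dag,\qquad \Delta_k=d_3^2-d_k^2,\qquad k=1,2 .
\end{equation}
Then
\begin{equation}
H-H^{(1)}=(d_2^2-d_1^2)\,u_2u_2^\dag\ge0,\qquad H^{(2)}-H=(d_2^2-d_1^2)\,u_1u_1^\dag\ge0 .
\label{eq:sandwich}
\end{equation}
By Eq.~(\ref{eq:var}), $m_+$ and $m_-$ are nondecreasing functions of $H$. Hence
\begin{equation}
m_{\min}\equiv m_-(H^{(1)})\ \le\ m_1\ \le\ m_+(H^{(2)})\equiv m_{\max}.
\end{equation}

For $H^{(k)}$, Eq.~(\ref{eq:stat}) can be solved explicitly. With $\zeta=u_3^\dag y$ it reads
\begin{equation}
y_j=\frac{\Delta_k(u_3)_j\,\zeta}{\pm Mm_j-d_k^2},\qquad Mm_\pm=d_k^2+\Delta_k(u_3)_1\,\zeta .
\end{equation}
Inserting $y_j$ into $\zeta=(u_3)_1^*+\sum_j(u_3)_j^*y_j$ determines $\zeta$, and we obtain
\begin{equation}
\boxed{\;Mm_{\min}=d_1^2+w_1\Delta_1
\left[1+\frac{w_2\Delta_1}{Mm_2+d_1^2}+\frac{w_3\Delta_1}{Mm_3+d_1^2}\right]^{-1}}
\label{eq:mmin}
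\end{equation}
\begin{equation}
\boxed{\;Mm_{\max}=d_2^2+w_1\Delta_2
\left[1-\frac{w_2\Delta_2}{Mm_2-d_2^2}-\frac{w_3\Delta_2}{Mm_3-d_2^2}\right]^{-1}}
\label{eq:mmax}
\end{equation}
The last bracket is positive because $\Delta_2/(Mm_j-d_2^2)\le\kappa$.

These bounds cannot be improved. Let $y$ minimize $Q_-$ for $H^{(1)}$, and choose $u_2$ orthogonal to both $y$
and $u_3$. By Eq.~(\ref{eq:sandwich}), $y^\dag Hy=y^\dag H^{(1)}y$, and so $m_-(H)=m_{\min}$. Likewise, let $y$
maximize $Q_+$ for $H^{(2)}$, and choose $u_1$ orthogonal to $y$ and $u_3$. Then $m_+(H)=m_{\max}$. The
orientations and the phases form a connected set, on which Eq.~(\ref{eq:exact}) is continuous. Therefore
\emph{for given $d_k$, $w_i$, $m_2$, $m_3$ and $M$, the possible values of $m_1$ are exactly those in
$[m_{\min},m_{\max}]$.}

For $d_1=d_2=0$ this is the window that follows from the leading order formula of Ref.~\cite{AFS} and the
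triangle inequality. Equations~(\ref{eq:mmin}) and (\ref{eq:mmax}) extend it to all orders in the Dirac
hierarchy. They also apply where the expansion fails. For example, at $w_1=0$ they give
$d_1^2\le Mm_1\le d_2^2$, whereas Eq.~(\ref{eq:old}) gives zero.

A simpler and slightly weaker form follows from $d_1\ge0$ and $m_3\ge m_2$. With $r=d_2/d_3$,
\begin{equation}
\frac{w_1}{1+\kappa(1-w_1)}\ \le\ \frac{m_1M}{d_3^2}\ \le\ r^2+\frac{(1-r^2)\,w_1}{1-\kappa(1-w_1)} .
\label{eq:simple}
\end{equation}
Both sides increase with $w_1$.

\subsection{Consequences for democratic models}

In the democratic basis the Yukawa matrices are
\begin{equation}
Y_f=\tfrac13\lambda_f({\cal I}-{\cal E}_f),\qquad f=e,\nu ,
\label{eq:dem}
\end{equation}
where all entries of ${\cal I}$ equal one and $\lambda_f>0$. The matrix $P={\cal I}/3$ projects on
$n=(1,1,1)^T/\sqrt3$. We allow any complex ${\cal E}_f$ with $\epsilon_f\equiv\|{\cal E}_f\|/3<1/2$.

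A perturbation shifts each singular value by at most its norm. So $\sigma_3(Y_f)\ge\lambda_f(1-\epsilon_f)$,
and
\begin{equation}
\left|\frac{d_3}{\lambda_\nu v_\nu}-1\right|\le\epsilon_\nu,\qquad r\le\frac{\epsilon_\nu}{1-\epsilon_\nu}.
\label{eq:eps}
\end{equation}
The left singular vector $\ell_f$ belonging to $\sigma_3(Y_f)$ obeys
$\sigma_3(Y_f)\,|(1-P)\ell_f|\le\|(1-P)Y_f\|\le\lambda_f\epsilon_f$. This bounds its angle with $n$. Let
$\theta$ be the angle between $\ell_e$ and $\ell_\nu$. The triangle inequality for angles gives
\begin{equation}
\left|\arcsin\sqrt{w_1}-\arcsin|U_{\tau1}|\right|\ \le\ \theta\ \le\
\sum_{f=e,\nu}\arcsin\frac{\epsilon_f}{1-\epsilon_f}.
\label{eq:angle}
\end{equation}
Equations~(\ref{eq:simple}), (\ref{eq:eps}) and (\ref{eq:angle}) bound the error of Eq.~(\ref{eq:old}) in terms
of $\kappa$ and the sizes of the Yukawa perturbations. No assumption on the form of $M_{\nu_R}$ enters.

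Conversely, every aligned configuration of the previous subsection can be written as in Eq.~(\ref{eq:dem}).
Choose the bases of the doublets and of the singlets so that the heaviest singular vectors of $Y_e$ and $Y_\nu$
all equal $n$. Then $\epsilon_e=m_\mu/m_\tau$ and $\epsilon_\nu=r$. In this basis $\|A(1-P)\|=d_2$. By
Eq.~(\ref{eq:MR}), $M_{\nu_R}(1-P)$ and its transpose have norm at most $d_2d_3/m_1$. Using
$M_{\nu_R}-PM_{\nu_R}P=M_{\nu_R}(1-P)+(1-P)M_{\nu_R}P$ and Eq.~(\ref{eq:simple}), we find
\begin{equation}
\left\|M_{\nu_R}-\tfrac13(n^TM_{\nu_R}n)\,{\cal I}\right\|\le\frac{2d_2d_3}{m_1}
\le\frac{2(1+\kappa)\,r}{w_1}\,M .
\end{equation}
For $r\ll w_1$ the Majorana matrix is therefore automatically democratic. This is a rigorous form of the small
right-handed mixing of the third generation found in Ref.~\cite{AFS}. It shows that the window remains optimal
within democratic models.

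\subsection{Experimental input}

For normal ordering, the best fit values of a recent global analysis~\cite{fit} are
\begin{gather}
\sin^2\theta_{12}=0.3033,\quad \sin^2\theta_{23}=0.546,\quad \sin^2\theta_{13}=0.02212,\quad
\delta=194^\circ,\nonumber\\
\Delta m^2_{21}=7.42\times10^{-5}\ {\rm eV}^2,\qquad \Delta m^2_{31}=2.506\times10^{-3}\ {\rm eV}^2 .
\end{gather}
They give $|U_{\tau i}|^2=(0.2387,\,0.3174,\,0.4440)$, $m_2\simeq8.6$~meV and $m_3\simeq50.1$~meV. The
dependence of $m_2$ and $m_3$ on $m_1$ is negligible here. For inverted ordering the same analysis gives
$|U_{\tau1}|^2=0.433$ in our labeling, and $m_2\simeq m_3\simeq50$~meV.

Table~\ref{tab} shows Eqs.~(\ref{eq:mmin}) and (\ref{eq:mmax}) at these values. Its first row uses the running
up-type quark masses of Ref.~\cite{AFS}. The second row shows that $m_1$ stays within $6\%$ of
Eq.~(\ref{eq:old}) even for a much weaker Dirac hierarchy.

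\begin{table}[h]
\caption{\label{tab}The lightest neutrino mass in the aligned case, for $M=2\times10^{16}$~GeV and
$d_1=1$~MeV. Experimental errors and the uncertainty of $d_3^2/M$ are not included.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Ordering & $d_3$ [GeV] & $d_2$ [GeV] & Eq.~(\ref{eq:old}) [meV] & $[m_{\min},m_{\max}]$ [meV]\\
\hline
normal   & 100 & 0.4 & 0.119 & $[0.117,\,0.122]$\\
normal   & 100 & 10  & 0.119 & $[0.117,\,0.126]$\\
normal   & 175 & 0.4 & 0.365 & $[0.342,\,0.393]$\\
inverted & 100 & 0.4 & 0.217 & $[0.215,\,0.218]$
\end{tabular}
\end{ruledtabular}
\end{table}

Misalignment has a larger effect. For $\theta\le0.04\simeq|V_{cb}|$, Eq.~(\ref{eq:angle}) gives
$0.205<w_1<0.274$. By Eq.~(\ref{eq:simple}), the window in the first row then stays between $0.098$ and
$0.143$~meV.

The data also test the two-parameter mixing matrix of Ref.~\cite{Dermisek}, which has $|U_{\tau1}|^2=1/3$ for
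all values of its parameters. The $3\sigma$ limits $\sin^2\theta_{12}\le0.3208$, $\sin^2\theta_{23}\le0.587$ and
$\sin^2\theta_{13}\le0.02376$~\cite{fit} imply
\begin{equation}
|U_{\tau1}|^2\le(\sin\theta_{12}\sin\theta_{23}+\cos\theta_{12}\cos\theta_{23}\sin\theta_{13})^2<0.27 .
\end{equation}
Without corrections that matrix is excluded. Our results do not rely on it, since they hold for any $U$.

\section{\label{sec:spectra}Basis independent conditions on the spectrum}

We now drop Eq.~(\ref{eq:dom}) and ask which masses can occur together. We show that \emph{positive numbers
$m_i$, $d_i$, $M_i$, each in increasing order, are the light, Dirac and heavy masses of a seesaw model if and
only if}
\begin{gather}
m_1m_2m_3\,M_1M_2M_3=d_1^2d_2^2d_3^2 ,\label{eq:A}\\
d_1^2\ \le\ m_1M_3,\ m_2M_2,\ m_3M_1\ \le\ d_3^2 ,\label{eq:B}\\
m_1M_1\ \le\ d_2^2\ \le\ m_3M_3 .\label{eq:C}
\end{gather}
\emph{When these hold, the masses can be obtained with a real $A$ and $\eta=(1,-1,1)$, and with any mixing
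matrix $U$.} No alignment is imposed here, so the last claim only requires setting $m_D=UA$, as noted in
Ref.~\cite{CIJ}.

For a product of unrelated matrices, the corresponding question is the multiplicative Horn problem, solved by
Klyachko~\cite{Klyachko}. That solution does not give sufficiency here, because $A$ appears twice in
Eq.~(\ref{eq:MR}) and the middle factor is symmetric.

\subsection{The conditions are necessary}

Let $S=\diag(\eta_i/m_i)$, so that $\sigma_i(S)=1/m_{4-i}$. Equation~(\ref{eq:A}) is the familiar determinant
of $M_{\nu_R}=A^TSA$. Equation~(\ref{eq:B}) follows by applying Eq.~(\ref{eq:product}) twice.

For Eq.~(\ref{eq:C}), let $L$ be the span of $u_2$ and $u_3$. The two-dimensional subspaces $SL$ and $L^*$ of
$\mathbb{C}^3$ have a nonzero vector in common. So there are unit vectors $y,y'\in L$ with $Sy=|Sy|\,y'^*$. The
vectors $x=A^{-1}y$ and $x'=A^{-1}y'$ have length at most $1/d_2$. Hence
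\begin{equation}
\frac{M_3}{d_2^2}\ge|x'^TM_{\nu_R}x|=|y'^TSy|=|Sy|\ge\frac1{m_3}.
\end{equation}
The same argument applied to $M_{\nu_R}^{-1}=A^{-1}S^{-1}(A^{-1})^T$ gives $d_2^2/M_1\ge m_1$.

\subsection{Rescaling one direction}

To prove sufficiency we first solve the problem when only one direction is rescaled. We use the classical
secular equation for a rank-one modification~\cite{Golub}, with alternating signs of the eigenvalues.

Let $b_i$ and $c_i$ satisfy
\begin{equation}
0<b_i\le c_i,\qquad c_1\le b_3,\qquad c_1<c_3 ,
\label{eq:bc}
\end{equation}
and let $(B_1,B_2,B_3)=(b_1,-b_2,b_3)$ and $C=\diag(C_i)=\diag(c_1,-c_2,c_3)$. Define a vector $z$, up to the
signs of its components, by
\begin{align}
z_1^2&=\frac{(c_1-b_1)(c_1+b_2)(b_3-c_1)}{c_1(c_1+c_2)(c_3-c_1)},\nonumber\\
z_2^2&=\frac{(c_2+b_1)(c_2-b_2)(c_2+b_3)}{c_2(c_2+c_1)(c_2+c_3)},\label{eq:z}\\
z_3^2&=\frac{(c_3-b_1)(c_3+b_2)(c_3-b_3)}{c_3(c_3-c_1)(c_3+c_2)}.\nonumber
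\end{align}
By Eq.~(\ref{eq:bc}) the right-hand sides are nonnegative, so $z$ is real. We have
\begin{equation}
\det\left[\lambda-C(1-zz^T)\right]=\prod_i(\lambda-C_i)+\sum_iC_iz_i^2\prod_{k\ne i}(\lambda-C_k)
=\prod_i(\lambda-B_i).
\end{equation}
The second equality holds because both sides are monic cubics which, by Eq.~(\ref{eq:z}), agree at the three
distinct points $\lambda=C_i$. Setting $\lambda=0$ gives $1-|z|^2=\prod_i(b_i/c_i)>0$.

The real symmetric matrix $K=(1-zz^T)^{1/2}$ is therefore well defined, and its singular values are
$\prod_i(b_i/c_i)^{1/2}$, $1$ and $1$. Since $KCK$ is similar to $CK^2$, its eigenvalues are $b_1,-b_2,b_3$.

\subsection{The conditions are sufficient}

Let $\mu_i=d_2^2/m_{4-i}$, $p=d_3^2/d_2^2\ge1$ and $q=d_2^2/d_1^2\ge1$. Equations~(\ref{eq:A})--(\ref{eq:C})
become
\begin{equation}
\prod_i\frac{M_i}{\mu_i}=\frac pq,\qquad \frac1q\le\frac{M_i}{\mu_i}\le p,\qquad
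M_1\le\mu_3,\qquad \mu_1\le M_3 .
\label{eq:scaled}
\end{equation}
Put $\Sigma=\diag(\mu_1,-\mu_2,\mu_3)$. We need a real matrix $X$ with singular values $q^{-1/2},1,p^{1/2}$
such that $X^T\Sigma X$ has eigenvalues $M_1,-M_2,M_3$. Then $d_2X$, with the order of its rows reversed, is the
required $A$. The idea is to reach both spectra from a common third one, each by rescaling one direction.

Let $\bar c_i=\max(\mu_i,M_i)$ and
\begin{equation}
p_0=\prod_i\frac{\bar c_i}{\mu_i}=\prod_i\max\left(1,\frac{M_i}{\mu_i}\right).
\end{equation}
We have $p_0\le p$. If at most one ratio $M_i/\mu_i$ exceeds one, this is immediate from
Eq.~(\ref{eq:scaled}). If exactly two do, and $k$ is the remaining index, then $p_0=(p/q)(\mu_k/M_k)\le p$. If
all three do, then $p_0=p/q\le p$.

For $t>1$ take $c=(\bar c_1,t\bar c_2,t\bar c_3)$. The last two conditions in Eq.~(\ref{eq:scaled}) give
$\bar c_1\le\min(\mu_3,M_3)$. So Eq.~(\ref{eq:bc}) holds both for $b_i=\mu_i$ and for $b_i=M_i$. Denote the
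results of the previous subsection by $z,K$ in the first case and by $z',K'$ in the second. We choose $z_2'\le0$
and all other components nonnegative. Both vectors are then continuous in $t$.

There is a real orthogonal matrix $O$ with $KCK=O^T\Sigma O$. The matrix
\begin{equation}
X(t)=OK^{-1}K'
\end{equation}
satisfies $X^T\Sigma X=K'CK'$, which has the desired eigenvalues for every $t$. It remains to adjust the
singular values of $X$. They do not depend on $O$, and so they are continuous in $t$.

The singular values of $K^{-1}$ are $1$, $1$ and $t\sqrt{p_0}$, and $\sigma_2(K')=\sigma_3(K')=1$. By
Eq.~(\ref{eq:product}),
\begin{equation}
1=\sigma_1(K^{-1})\,\sigma_2(K')\le\sigma_2(X)\le\sigma_2(K^{-1})\,\sigma_3(K')=1 .
\end{equation}
Thus for all $t>1$
\begin{equation}
\sigma_2(X)=1,\qquad \sigma_3(X)\le t\sqrt{p_0},\qquad (\det X)^2=\prod_i\frac{M_i}{\mu_i}=\frac pq .
\label{eq:X}
\end{equation}

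For $t\to\infty$, Eq.~(\ref{eq:z}) gives
\begin{equation}
z\to\frac{(0,\sqrt{\bar c_2},\sqrt{\bar c_3})^T}{\sqrt{\bar c_2+\bar c_3}},\qquad
z'\to\frac{(0,-\sqrt{\bar c_2},\sqrt{\bar c_3})^T}{\sqrt{\bar c_2+\bar c_3}} .
\end{equation}
The unit vector $\hat z=z/|z|$ satisfies $K^{-1}\hat z=t\sqrt{p_0}\,\hat z$. Therefore
\begin{equation}
\sigma_3(X)^2\ge|K'K^{-1}\hat z|^2=t^2p_0\left[1-(z'^T\hat z)^2\right]\to\infty ,
\end{equation}
because $z'^T\hat z\to(\bar c_3-\bar c_2)/(\bar c_3+\bar c_2)$, whose modulus is less than one.

If $p_0<p$, then $\sigma_3(X)^2$ is below $p$ for $t$ close to one and above $p$ for large $t$. So it equals
$p$ for some $t$. By Eq.~(\ref{eq:X}) the singular values of $X$ are then $q^{-1/2},1,p^{1/2}$, as required.

If $p_0=p$, multiply both $p$ and $q$ by $1+1/N$. This preserves Eq.~(\ref{eq:scaled}) and leaves $p_0$
unchanged, so the construction gives a matrix $X_N$ for each $N\ge1$. These matrices are bounded, and any limit
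point for $N\to\infty$ is the required $X$. This completes the proof.

As a check, take all $m_i=M_i=1$ in suitable units. Then $A$ is a complex orthogonal matrix up to unitary
factors. Equations~(\ref{eq:A})--(\ref{eq:C}) reduce to $d_2=1$ and $d_1d_3=1$, which are the known singular
values of $O(3,\mathbb{C})$. This example also shows that Eq.~(\ref{eq:C}) does not follow from the other
conditions.

\subsection{How strong must the right-handed hierarchy be?}

Return to $M_3=M$ and $\kappa<1$, and eliminate $M_1$ with Eq.~(\ref{eq:A}). Two of the conditions bound $M_2$
from above, namely $m_2M_2\le d_3^2$ and $m_3M_1\ge d_1^2$. They give
\begin{equation}
\frac{M_2}{M_3}\le\min\left\{\kappa,\ \frac{d_2^2d_3^2}{m_1m_2M^2}\right\}.
\label{eq:M2}
\end{equation}
Since the conditions are sufficient, this bound is attained whenever the given $m_i$, $d_i$ and $M$ are
compatible at all.

If the $w_i$ are prescribed too, Eq.~(\ref{eq:M2}) still holds with $m_1\ge m_{\min}$, and one can come close
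to it. Choose $u_1$ orthogonal to $u_3$ and with $(u_1)_1=0$. Choose the phases so that
$\eta_j(u_1)_j^2\ge0$. For the unit vector $x=A^\dag u_1/d_1$ we get
\begin{equation}
\frac1{M_1}\ge\left|x^\dag M_{\nu_R}^{-1}x^*\right|=\frac1{d_1^2}\sum_jm_j|(u_1)_j|^2\ge\frac{m_2}{d_1^2}.
\end{equation}
Using Eq.~(\ref{eq:A}), we see that the largest ratio possible for given $d_k$, $w_i$, $m_2$, $m_3$ and $M$ obeys
\begin{equation}
\frac{d_2^2d_3^2}{m_{\max}m_3M^2}\ \le\ \max\frac{M_2}{M_3}\ \le\ \frac{d_2^2d_3^2}{m_{\min}m_2M^2}.
\end{equation}

For the aligned case with normal ordering, $d_3=100$~GeV, $M=2\times10^{16}$~GeV and $r\le0.1$, this gives
\begin{equation}
0.039\,r^2<\max\frac{M_2}{M_3}<0.25\,r^2 .
\end{equation}
With these inputs the estimate $M_2<10^{-4}M_3$ of Ref.~\cite{Dermisek} is guaranteed for $r\le0.02$. For the
up-quark hierarchy, $r=0.004$, it strengthens to $M_2<4\times10^{-6}M_3$. However, bi-large mixing alone does not
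require it. At $r=0.06\simeq m_\mu/m_\tau$ there are models with the observed mixing which violate it.

\section{\label{sec:conclusions}Conclusions}

We derived a closed formula for the lightest neutrino mass under the single assumption $m_2M_3>d_3^2$. From it
we obtained the exact range of $m_1$ over the Majorana phases, and then over the orientation of the first two
generations. The result turns the leading order relation $m_1\simeq d_3^2|U_{\tau1}|^2/M_3$ into an optimal
two-sided bound. For aligned Dirac masses equal to the running up-type quark masses, $M_3=2\times10^{16}$~GeV
and the present best fit for normal ordering, $m_1$ lies between $0.117$ and $0.122$~meV. For such a strong
hierarchy the numerical change from the leading order formula of Ref.~\cite{AFS} is tiny. What is gained is a
proof that no choice of perturbations can spoil the result, together with formulas that remain valid when the
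hierarchy is weak or absent.

We also found all relations among the nine masses of the three-generation seesaw. Besides the determinant
relation there are the eight inequalities in Eqs.~(\ref{eq:B}) and (\ref{eq:C}), and there are no others. They
cover hierarchical, degenerate and level crossing spectra alike. Every allowed spectrum is already realized by
real mass matrices, so the masses alone can never imply CP violation.

We have not explained the origin of democratic matrices, and the value of $d_3^2/M_3$ remains an input. In a
specific GUT its uncertainty, the misalignment angle and the radiative corrections will limit the prediction
for $m_1$ more than the couplings of the first two generations do.

\end{document}
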